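\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\vol}{\mathrm{vol}}

\title{Sharp and chart-free estimates for the gradient of Green's function, uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laurain and Rivi\`ere bounded the gradient of the Green function of a closed Riemann surface in weak $L^2$, in suitable charts and with a constant depending on the genus. We show that in every genus the constant can be taken arbitrarily close to the optimal value $1/4\pi$. We then remove the charts: every conformal class of genus $g$ contains a metric of total curvature $O(g\log^3 g)$ in which the estimate holds on the whole surface, with an absolute constant. If the curvature is not constrained, the infimum of the global constant is $1/4\pi$ in every conformal class.
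\end{abstract}
\noindent{\bf Math. Class. 30F10, 32G15, 35J08, 53A30, 30L05}

\section*{Introduction}
Let $\Sigma$ be a closed Riemann surface of genus $g$. For a signed measure $\mu$ of total variation $\|\mu\|$, we write $-\Delta u=\mu$ if $\int\langle du,d\varphi\rangle\,dv=\int\varphi\,d\mu$ for all smooth $\varphi$. This equation does not depend on the choice of a conformal metric. The Green function of a conformal metric $h$ solves
$$-\Delta G_h(\cdot,y)=\delta_y-\frac{dv_h}{\vol(h)}.$$
Near the diagonal $|d_xG_h|\sim 1/(2\pi d_h(x,y))$, so the natural space for the gradient is weak $L^2$.

Let $h_0$ be a conformal metric of constant curvature. When the conformal class degenerates, $G_{h_0}$ may diverge, see Ji \cite{Ji}. Laurain and Rivi\`ere \cite[Theorem 0.1]{LR} proved that its gradient nevertheless stays bounded in weak $L^2$ in each chart of a suitable atlas, the bound and the number of charts depending only on $g$. They also showed, using flat tori, that the bound fails if the norm is computed with $h_0$ instead of the charts. More recently, Li and Sun \cite{LS} obtained $L^p$ gradient estimates, $p<2$, for arbitrary measure data in embedded discs and annuli, and pointed out that this gives another proof of the theorem of \cite{LR}. Their constants also depend on the genus.

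Our first result removes the dependence on the genus and identifies the best constant. Throughout the paper, $C$ and $c$ are positive \emph{absolute} constants.

\begin{thm}\label{t1}
Let $\Sigma$ be a closed Riemann surface of genus $g$ and let $0<\eps<1$. There is an atlas of at most $C(g+1)/\eps$ simply connected conformal charts $\psi_i:U_i\to V_i\subset\C$ such that, for all $i$ and all $y\in\Sigma$,
\begin{equation}\label{main1}
\sup_{t>0}\,t^2\left|\left\{z\in V_i\ :\ |\nabla_z G_{h_0}(\psi_i^{-1}(z),y)|\ge t\right\}\right|\le\frac1{4\pi}+\eps .
\end{equation}
In the same charts, every solution of $-\Delta u=\mu$ satisfies $\|\nabla(u\circ\psi_i^{-1})\|_{L^{2,\infty}(V_i)}\le C\|\mu\|$.
\end{thm}

No atlas allows a constant below $1/4\pi$, as one sees by taking $y\in U_i$ and $t\to\infty$. Our charts are obtained by cutting discs and annuli like those of \cite{LR} into sectors.

Our main result is that the atlas can be dispensed with, provided $h_0$ is replaced by a better metric. For a smooth conformal metric $h$ we set
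$$\Lambda(h)=\sup_{y\in\Sigma}\ \sup_{t>0}\ t^2\,\vol_h\{x\in\Sigma\ :\ |d_xG_h(x,y)|_h\ge t\}.$$

\begin{thm}\label{t2}
Let $\Sigma$ be a closed Riemann surface of genus $g$.
\begin{enumerate}[i)]
\item There is a smooth conformal metric $\hat h$ with
\begin{equation}\label{curv}
\int_\Sigma|K_{\hat h}|\,dv_{\hat h}\le C(g+1)\log^3(g+2)
\end{equation}
such that every solution of $-\Delta u=\mu$ satisfies
\begin{equation}\label{main2}
\|du\|_{L^{2,\infty}(\Sigma,\hat h)}\le C\|\mu\|.
\end{equation}
In particular this applies to the Green function of any conformal metric, and $\Lambda(\hat h)\le C$.
\item The infimum of $\Lambda(h)$ over the smooth conformal metrics of $\Sigma$ equals $1/4\pi$.
\end{enumerate}
\end{thm}

The bound (\ref{curv}) is what allows $\hat h$ to serve as a background metric in the Liouville equation. By the Gauss--Bonnet formula it is optimal up to the logarithmic factor. We do not know whether this factor can be removed. On the other hand, the two parts of the theorem cannot be merged: by proposition \ref{gap}, the value $1/4\pi$ cannot be approached on degenerating tori with bounded total curvature.

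Theorem \ref{t1} follows from a pointwise estimate, which we prove by duality. For theorem \ref{t2} i), the point is that two regions add up in the weak $L^2$ norm only if the metric gives them comparable sizes. We choose these sizes at random, using the approximation of finite metric spaces by ultrametrics due to Fakcharoenphol, Rao and Talwar \cite{FRT}. Part ii) uses a conformal factor oscillating at many separate scales. In the last section we apply both theorems to the conformal factor of immersions.

\section{Preliminaries}

\subsection{Lorentz spaces}
On a measure space we set $\|f\|_{L^{2,\infty}}^2=\sup_{t>0}t^2|\{|f|\ge t\}|$. This quasi-norm is bounded by the $L^2$ norm. It is equivalent, with absolute constants, to the norm $\sup_E|E|^{-1/2}\int_E|f|$, see \cite{Gra}. Hence Minkowski's integral inequality holds in $L^{2,\infty}$ up to an absolute factor. For $1$-forms on a surface, the quasi-norm is unchanged when the metric is multiplied by a constant.

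\subsection{Degenerating Riemann surfaces}
We use the thick-thin decomposition in the following form.

\begin{lem}\label{ref}
There is an absolute constant $\lambda\ge10$ such that every closed Riemann surface has a smooth conformal metric $\gamma$ with the following properties.
\begin{enumerate}[a)]
\item We have $|K_\gamma|\le10^{-2}$, $\mathrm{inj}(\gamma)\ge10$ and $dv_{h_0}/\vol(h_0)\le C\,dv_\gamma$. Each point is the centre of a conformal chart onto $\D$ in which $c|dz|^2\le\gamma\le C|dz|^2$.
\item There are at most $3g$ cylinders $Z=(0,L_Z)\times\R/2\pi\lambda\Z$, with $L_Z\ge6$, whose extensions $(-\lambda,L_Z+\lambda)\times\R/2\pi\lambda\Z$ are flat, embedded and disjoint.
\item The complement $T$ of the cylinders has area at most $C(g+1)$. In particular $\int|K_\gamma|\,dv_\gamma\le C(g+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\ge2$. By the collar theorem \cite[Chapter 4]{Buser}, the simple closed geodesics of length $\ell\le1$ of the hyperbolic metric number at most $3g-3$. They have disjoint collars $(-X,X)\times\R/2\pi\Z$ with metric $q^2(dt^2+d\theta^2)$, where
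$$q(t)=\frac{\ell}{2\pi\cos(\ell t/2\pi)}\le1,\qquad X=\frac{2\pi}{\ell}\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big)>6 .$$
Outside the cylinders $\{|t|<X-2\}$ the injectivity radius is at least $c$. For $X-2\le|t|<X$, the function $\log q$ and its first two derivatives are bounded by $C$. Replace $q$ by $q^{\chi}$, where the cut-off $\chi$ vanishes for $|t|\le X-1$ and equals $1$ near $\pm X$. Then multiply the metric by $\lambda^2$ with $\lambda$ large, and take $Z=\{|t|<X-2\}$.

A torus can be written $\C/(2\pi i\Z+\tau\Z)$, where $2\pi i$ is a shortest period and $\Re\tau=2X\ge\sqrt3\pi$. We take $\lambda^2$ times the flat metric, with the single cylinder $\{|t|<X-2\}$. On the sphere we take a round metric and no cylinder.
\end{proof}

\subsection{Two estimates for the Poisson equation}
Testing $-\Delta u=\mu$ against a truncation of $u$ gives the standard inequality
\begin{equation}\label{energy}
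\int_{\{a<u<b\}}|du|^2\,dv\le(b-a)\|\mu\|,
\end{equation}
a form of the coarea estimate used in \cite{LR}. The next lemma is a quantitative version of the classical construction of dipole potentials by the Dirichlet principle, see \cite{Weyl}.

\begin{lem}\label{point}
Let $-\Delta u=\mu$ on $\Sigma$. For almost every $x$, and every conformal chart $z$ mapping a neighbourhood of $x$ onto a disc $D(a,r)$ with $z(x)=a$,
$$|\nabla u(a)|\le\frac1{2\pi}\int_{D(a,r)}\frac{d|\mu|(z)}{|z-a|}+\frac{C\|\mu\|}{r}.$$
\end{lem}

\begin{proof}
We may assume that $D(a,r)=\D$. Let $e$ be a unit vector and $P(z)=e\cdot z/(2\pi|z|^2)$. Fix a cut-off $0\le\chi\le1$, equal to $1$ on $D(0,\frac14)$ and supported in $D(0,\frac12)$. For smooth $\varphi$ on $\Sigma$,
$$-\int\chi P\,\Delta\varphi=\partial_e\varphi(0)-\int_\D k\varphi,$$
where $k$ is smooth, supported in $D(0,\frac12)$, and $|k|\le C$. The choice $\varphi=1$ gives $\int_\D k=0$. So we can solve $\Delta b=k\,dx\,dy$ on $\Sigma$, with $\int_\D b=0$. By the Poincar\'e inequality on $\D$,
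$$\int_\Sigma|db|^2\,dv=-\int_\D kb\le C\|\nabla b\|_{L^2(\D)} .$$
Hence $\|b\|_{W^{1,2}(\D)}\le C$, and interior estimates give $|b|\le C$ on $D(0,\frac34)$. Since $b$ is harmonic elsewhere, $|b|\le C$ on $\Sigma$.

The function $H=\chi P-b$ satisfies $\partial_e\varphi(0)=-\int H\Delta\varphi$ for all $\varphi$. Therefore $y\mapsto\partial_eG_{h_0}(x,y)-H(y)$ is constant. For almost every $x$ we have $du(x)=\int d_xG_{h_0}(x,y)\,d\mu(y)$. As $\mu(\Sigma)=0$, we get $\partial_eu(0)=\int H\,d\mu$, which proves the lemma.
\end{proof}

In particular, by lemma \ref{ref} a),
\begin{equation}\label{pg}
|du|_\gamma(x)\le C\int_\Sigma\frac{d|\mu|(y)}{\min(1,d_\gamma(x,y))}.
\end{equation}

\section{Proof of theorem \ref{t1}}

{\bf Step 1: Discs and annuli.}\\

On each extended cylinder, with flat complex coordinate $\zeta$, we use the chart $z=e^{\zeta/\lambda}$, and we let $V$ be the image of $Z$. On $T$ we use the charts of lemma \ref{ref} a), translated so that their image is $D(1,1)$, and we let $V=D(1,\frac14)$. At most $C(g+1)$ such sets $V$ suffice to cover $\Sigma$.

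In both cases the image of the chart contains $D(z,|z|/2)$ for every $z\in V$. By lemma \ref{point}, on $V$,
$$|\nabla u(z)|\le\frac1{2\pi}\int\frac{d|\mu|(z')}{|z-z'|}+\frac{C\|\mu\|}{|z|},$$
the integral being taken over the chart. By Minkowski's inequality, $\|\nabla u\|_{L^{2,\infty}(V)}\le C\|\mu\|$.

Moreover $dv_{h_0}/\vol(h_0)$ has density at most $C/|z|^2$ in the chart. Lemma \ref{point} thus gives an absolute constant $C_1\ge2$ such that
\begin{equation}\label{pw}
2\pi|\nabla_zG_{h_0}(z,y)|\le\frac1{|z-w|}+\frac{C_1}{|z|}\quad\hbox{on }V.
\end{equation}
Here $w=z(y)$, and the first term is omitted if $y$ is not in the domain of the chart.\\

{\bf Step 2: Cutting into sectors.}\\

Let $S$ be a sector with vertex $0$ and opening $\alpha<1$. Let $t>0$ and $r=1/(2\pi t)$, and let $E$ be the subset of $V\cap S$ where $|\nabla G_{h_0}|\ge t$. The part of $E$ where $|z|\le2C_1r$ has area at most $2C_1^2\alpha r^2$. Let $E'$ be the remaining part. It is empty if the first term of (\ref{pw}) is absent. Otherwise, on $E'$,
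$$|z-w|\le\frac r{1-C_1r/|z|}\le r\Big(1+\frac{2C_1r}{|z|}\Big)\le2r\le\frac{|z|}2 ,$$
and so $\frac23|w|\le|z|\le2|w|$. This gives two bounds:
$$|E'|\le\pi r^2\Big(1+\frac{3C_1r}{|w|}\Big)^2\qquad\hbox{and}\qquad|E'|\le8\alpha|w|r .$$
If $r<3\alpha|w|$, the first is at most $\pi r^2(1+9C_1\alpha)^2$. If $r\ge3\alpha|w|$, the second is at most $\pi r^2$. In all cases $t^2|E|\le\frac1{4\pi}+C\alpha$.

We take $\alpha=c\eps$ and cover each $V$ by $C/\eps$ open sectors. The nonempty sets $V\cap S$ give the required atlas.\hfill$\blacksquare$

\section{Proof of theorem \ref{t2}}

A model case explains the construction. On the flat cylinder $\R\times\R/2\pi\Z$, suppose that $|du|\le A$, and use the metric $e^{2Kt}(dt^2+d\theta^2)$. For every $\tau>0$,
$$\tau^2\int_{\{A\ge\tau e^{Kt}\}}e^{2Kt}\,dt\,d\theta=\frac{\pi A^2}{K},$$
and most of the integral comes from the place where the conformal factor is about $A/\tau$. We shall assemble $\hat h$ from $O(g+1)$ pieces of this kind. A slope $K$ costs a curvature of order $K$, so the slopes must be small on average. We must therefore prevent the pieces where $du$ is large from sharing the same conformal factor. This is the role of the following lemma. Its proof uses the distinction between heavy and light children of Sleator and Tarjan \cite{ST}.

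\begin{lem}\label{tree}
Let $(\V,d_*)$ be an ultrametric space with $n\ge2$ points, whose nonzero distances are at least $1$. Call a family $(f_v)_{v\in\V}$ of nonnegative functions on $\R$ admissible if each $f_v$ vanishes on $(-\infty,0)$, is constant on $[0,1]$ and nonincreasing on $[0,\infty)$, and if
\begin{equation}\label{carl}
\sum_{v\in B}\int_0^rf_v\le r\qquad\hbox{whenever } r\ge1,\ B\subset\V,\ \mathrm{diam}\,B\le r.
\end{equation}
Given $n$ admissible families, there is $w:\V\to\R$ with $|w(v)-w(v')|\le3d_*(v,v')$ such that, for each of them,
$$\sup_{s\in\R}\ \sum_{v\in\V}f_v(s-w(v))\le C\log^2n .$$
\end{lem}

\begin{proof}
A cluster of level $k\ge0$ is a class of the equivalence relation $d_*<4^k$. Clusters of level $0$ are points, and we stop at a level where $\V$ is a cluster. The children of a cluster $P$ of level $k\ge1$ are the clusters $P'\subset P$ of level $k-1$. We call one child of maximal cardinality heavy, and the others light. A light child has $|P'|\le|P|/2$, so each point lies in at most $\log_2n$ light clusters.

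Set $\xi_{P'}=0$ for the heavy child. For light children, let $\xi_{P'}$ be uniform in $[4^{k-1},2\cdot4^{k-1}]$, all choices being independent. Define $w_P=0$ at level $0$, and $w_P=\xi_{P'}+w_{P'}$ on each child $P'$. Then $0\le w_P\le\frac23\,4^k$. By considering the first level at which two points lie in the same cluster, we see that $w=w_\V$ is $3$-Lipschitz.

\emph{A majorant.} Fix an admissible family. Set $\alpha_{\{v\}}=f_v(0){\bf 1}_{[0,1)}$ at level $0$ and, at level $k\ge1$,
$$\alpha_P=\omega_P{\bf 1}_{[4^{k-1},4^k)}+\sum_{P'}\alpha_{P'}(\cdot-\xi_{P'}),\qquad\omega_P=\sum_{v\in P}f_v(4^{k-2}).$$
The term of the heavy child is supported in $[0,4^{k-1})$, and all the other terms in $[4^{k-1},4^k)$. If $v\in P'$ and $s-\xi_{P'}\ge4^{k-1}$, then $s-w_P(v)\ge4^{k-2}$. Hence, by induction,
$$\sum_{v\in P}f_v(s-w_P(v))\le\alpha_P(s)\qquad\hbox{for }s<4^k .$$
The mass $m_P=\int\alpha_P$ is not random. By (\ref{carl}) and monotonicity, $f_v(0)\le1$, $\omega_P\le16$, and
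$$m_P\le\sum_{v\in P}\sum_{j=0}^k4^jf_v(4^{j-2})\le\frac{64}3\sum_{v\in P}\int_0^{4^k}f_v\le22\cdot4^k .$$

\emph{Exponential moments.} Let $\eta=1/(2\log_2n)$ and $\beta=\eta/400$. We claim that
\begin{equation}\label{mgf}
I_P:=\int_\R\big(\E e^{\beta\alpha_P(s)}-1\big)\,ds\le2\beta\,m_P\,e^{\eta\log_2|P|}.
\end{equation}
This is clear at level $0$. Assume it for the children of $P$, so that $I_{P'}\le4\beta m_{P'}$. For a light child, the function $x_{P'}(s)=\E e^{\beta\alpha_{P'}(s-\xi_{P'})}-1$ has integral $I_{P'}$ and is bounded by $I_{P'}/4^{k-1}$. Therefore
\begin{equation}\label{small}
x(s):=\beta\omega_P+\sum_{P'\ \rm light}x_{P'}(s)\le16\beta+352\beta\le\eta .
\end{equation}
For $4^{k-1}\le s<4^k$, independence gives $\E e^{\beta\alpha_P(s)}-1\le e^{x(s)}-1\le e^\eta x(s)$. It follows that
$$I_P\le I_{\rm heavy}+e^\eta\Big(3\cdot4^{k-1}\beta\omega_P+\sum_{P'\ \rm light}I_{P'}\Big).$$
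Since $e^\eta\le2$, and $\log_2|P'|+1\le\log_2|P|$ for light children, (\ref{mgf}) follows.

\emph{Conclusion.} Fix $v$. Let $P_k$ be the cluster of level $k$ containing $v$, and $s_k=w_{P_k}(v)$. We condition on all the $\xi_{P_k}$, which fixes the $s_k$. Let $Y_k=\alpha_{P_k}(s_k)-\alpha_{P_{k-1}}(s_{k-1})$. If $P_{k-1}$ is heavy, then $Y_k=0$. Otherwise
$$Y_k=\omega_{P_k}+\sum_{P'\ {\rm light},\ P'\ne P_{k-1}}\alpha_{P'}(s_k-\xi_{P'}),$$
the sum being over children of $P_k$, and $\E e^{\beta Y_k}\le e^\eta$ by (\ref{small}). The $Y_k$ are conditionally independent, so
$$\E e^{\beta\alpha_\V(w(v))}\le e^{\beta+\eta\log_2n}\le2 .$$
By monotonicity, the supremum in the statement is attained at one of the $n$ points $s=w(v)$. It thus exceeds $x$ with probability at most $2ne^{-\beta x}$. We take $x=\beta^{-1}\log(4n^2)$ and sum over the $n$ families.
\end{proof}

\noindent{\it Proof of theorem \ref{t2} i):}\\

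Distances, lengths and pointwise norms refer to the metric $\gamma$ of lemma \ref{ref}.\\

{\bf Step 1: A graph.}\\

Let $\V$ consist of the points of a maximal $1$-separated subset of $T$, and of the boundary circles of the cylinders, which we call ends. Thus each vertex is a subset of $T$, and $3\le n=|\V|\le C(g+1)$. Two vertices, possibly equal, are neighbours if their distance is at most $3$. Each vertex has at most $C$ neighbours.

We join distinct neighbours by an edge of length $1$, and the two ends of each cylinder $Z$ by an edge of length $L_Z$. This gives a connected graph with at most $Cn$ edges. Let $d_\Gamma$ be its path metric. If $d_\Gamma(v,v')\le r$ with $r\ge1$, then $v\cup v'$ has diameter at most $Cr$ in $\Sigma$.

By \cite{FRT}, on any metric space $(\V,d_\Gamma)$ with $n$ points there is a random ultrametric $d_*\ge d_\Gamma$ such that $\E\,d_*(v,v')\le C\log n\;d_\Gamma(v,v')$ for all $v,v'$. For a vertex $v$, and for a cylinder $Z$ with ends $v,\bar v$, we set
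$$k_v=1+3\max_{v'\ \text{neighbour of}\ v}d_*(v,v'),\qquad k_Z=1+\frac{9\,d_*(v,\bar v)}{L_Z}.$$
Each of these numbers has expectation at most $C\log n$. We fix a realization of $d_*$ for which
\begin{equation}\label{stretch}
\sum_vk_v+\sum_Zk_Z\le Cn\log n .
\end{equation}

{\bf Step 2: The conformal factor.}\\

Let $M=\log^2n$, and let $w:\V\to\R$ be $3$-Lipschitz for $d_*$. It will be chosen in step 3. On $Q_v=\{d(\cdot,v)\le2\}$ and on $\overline Z$ we define respectively
$$\phi_v=M\big(w(v)+k_v(1-d(\cdot,v))\big),\qquad\phi_Z=M\min\big(w(v)+k_Zt,\ w(\bar v)+k_Z(L_Z-t)\big).$$
In the second formula $v,\bar v$ are the ends of $Z$, and $t$ is the height measured from $v$. By the choice of $k_Z$, the two affine functions meet in the middle third of $Z$. Let $\phi(x)$ be the largest of the values $\phi_v(x)$, $\phi_Z(x)$ which are defined at $x$.

Let $x\in Q_v$. Either $x\in T$, and $x$ is at distance less than $1$ from a point $v'\in\V$; or $x$ lies in a cylinder $Z$, at height at most $2$ from an end $v'$ with $d(v,v')\le2$. In both cases $v'$ is a neighbour of $v$, and one of our functions is defined near $x$ and is at least $Mw(v')$ at $x$. Thus
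\begin{equation}\label{floor}
\hbox{for each $x\in Q_v$ there is a neighbour $v'$ of $v$ with $\phi(x)\ge Mw(v')$.}
\end{equation}
On $\partial Q_v$ we have $\phi_v=M(w(v)-k_v)<Mw(v')$. On an end $v$ of $Z$ we have $\phi_Z\le Mw(v)<\phi_v$. So each function is strictly dominated on the boundary of its domain, and $\phi$ is locally the maximum of finitely many Lipschitz functions.

Let $\nu$ be the sum of the negative parts of the measures $\Delta\phi_v$ and $\Delta\phi_Z$, each taken in the interior of its domain. These have masses at most $CMk_v$ and $CMk_Z$. After a local potential of $\nu$ is added, all our functions are subharmonic, hence so is their maximum. So $\Delta\phi\ge-\nu$. Since $\Delta\phi$ has total mass zero, (\ref{stretch}) gives
\begin{equation}\label{lap}
\|\Delta\phi\|\le2\|\nu\|\le Cn\log^3n .
\end{equation}

The surface is covered by the following \emph{pieces}: the sets $\Omega_v=Q_v\cap\{\phi=\phi_v\}$ and, for each end $v$ of a cylinder $Z$,
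$$\Omega_v'=Z\cap\{\phi=\phi_Z=M(w(v)+k_Zt)\}\subset\{t\le2L_Z/3\}.$$
On each piece $\phi=\mathrm{const}\pm Mk\rho$, where $(k,\rho)$ is $(k_v,d(\cdot,v))$ or $(k_Z,t)$. The level curves of $\rho$ consist of meridians or of geodesic circles of radius at most $2$. Their length inside any ball of radius $r$ is at most $C\min(r,1)$. By the coarea formula, for any subset $\Omega$ of a piece and all $A,\tau>0$,
\begin{equation}\label{piece}
\tau^2\int_{\Omega\cap\{A\ge\tau e^\phi\}}e^{2\phi}\,dv_\gamma\le\frac C{Mk}\min\Big(A^2,\ \tau^2\sup_\Omega e^{2\phi}\Big).
\end{equation}
For $f\ge0$ we write
$$N(f)=\sup_{\tau>0}\tau^2\int_{\{f\ge\tau e^\phi\}}e^{2\phi}\,dv_\gamma .$$
Then $N(|du|)=\|du\|^2_{L^{2,\infty}(\Sigma,e^{2\phi}\gamma)}$ and $N(f)\le\int f^2dv_\gamma$.\\

{\bf Step 3: Choice of $w$.}\\

If $S$ is a point or a meridian, let $\sigma_S$ be the normalized area measure of its $1$-neighbourhood. Fix $b_0\in\V$, and for $b\in\V$ solve $-\Delta u_b=\sigma_b-\sigma_{b_0}$. We claim that $w$ can be chosen so that
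\begin{equation}\label{finite}
N(|du_b|)\le C\qquad\hbox{for all }b\in\V .
\end{equation}

Let $u=u_b$. By (\ref{pg}), $|du|\le C$. Let $A_v=\sup_{Q_v}|du|$. For all but $C$ vertices, $u$ is harmonic in the $3$-neighbourhood of $v$, and then $A_v^2$ is at most $C$ times the energy of $u$ in that neighbourhood. In each cylinder, $u$ is harmonic for $1<t<L_Z-1$, and there the mean of $\partial_tu$ on meridians is a constant $a_Z$.

Let $B\subset\V$ have $d_\Gamma$-diameter at most $r$, with $r\ge1$. On the $(r+3)$-neighbourhood of $\bigcup_{v\in B}v$, the oscillation of $u$ is at most $Cr$. By (\ref{energy}), so is its energy. Hence
\begin{equation}\label{c1}
\sum_{v\in B}A_v^2\le Cr,\qquad\sum_{v\in B,\ v\ \text{end of}\ Z}a_Z^2\min(r,L_Z)\le Cr .
\end{equation}

On a cylinder with ends $v,\bar v$, we expand $2\partial_\zeta u$ in powers of $e^{\zeta/\lambda}$. The constant term is $a_Z$. The Cauchy estimates at $t=1$ and $t=L_Z-1$ give
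$$|du|\le|a_Z|+CA_ve^{-t/\lambda}+CA_{\bar v}e^{-(L_Z-t)/\lambda}$$
for $2\le t\le L_Z-2$, and this bound is trivial on the rest of $Z$. Consequently, for $t\le2L_Z/3$,
\begin{equation}\label{cyl}
|du|\le\max\big(2|a_Z|,\ C\tilde A_ve^{-t/4\lambda}\big),\qquad\tilde A_v=A_v+e^{-L_Z/6\lambda}A_{\bar v}.
\end{equation}
The ends $\bar v$ with $v\in B$ and $j-1\le L_Z<j$ form a set of diameter at most $r+2j$. So (\ref{c1}) implies
\begin{equation}\label{c2}
\sum_{v\in B,\ v\ \rm end}\tilde A_v^2\le Cr+C\sum_{j\ge1}e^{-j/3\lambda}(r+2j)\le Cr .
\end{equation}

To each vertex $v$ we attach the following list of sets $\Omega$ and numbers $A,k,H$. The last two lines are present only if $v$ is an end of a cylinder $Z$.
$$\begin{array}{l|c|c|c}
\Omega&A&k&H\\ \hline
\Omega_{v'}\cap\{\phi\ge Mw(v)\},\quad v'\hbox{ neighbour of }v&A_{v'}&k_{v'}&2k_{v'}\\[2pt]
\Omega_v'&2|a_Z|&k_Z&L_Zk_Z\\[2pt]
\Omega_v'\cap\{j-1\le t\le j\},\quad j=1,2,\dots&C\tilde A_ve^{-j/4\lambda}&k_Z&jk_Z
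\end{array}$$
By (\ref{floor}) and (\ref{cyl}), every $x\in\Sigma$ lies in a listed set for which $|du(x)|\le A$. On a set of the list of $v$ we have
$$Mw(v)\le\phi\le M(w(v)+H).$$
The sum of the numbers $A$ over all the lists is at most $Cn$. We define
$$f_v=\sum_{\text{list of }v}\frac{A^2}k\,{\bf 1}_{[0,H+1]} .$$
These functions do not depend on $w$, and $\int_0^rf_v\le\sum A^2\min(r,2H/k)$. We multiply $u$ by a small absolute constant. Then all the numbers $A$ are at most $1$ and, by (\ref{c1}), (\ref{c2}) and $d_*\ge d_\Gamma$, the family $(f_v)$ is admissible. We let $w$ be given by lemma \ref{tree}, applied to the $n$ families obtained as $b$ varies.

Write $\tau=e^{-Ms}$, and consider (\ref{piece}) for a set of the list of $v$. Since $A\le1$, the left side vanishes if $s<w(v)$. If $s>w(v)+H+1$, the minimum on the right is at most $\min(A^2,e^{-2M})\le Ae^{-M}$. Summing over all the lists, we get
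$$N(|du|)\le\frac CM\Big(\sup_s\sum_vf_v(s-w(v))+ne^{-M}\Big)\le C,$$
which is (\ref{finite}).\\

{\bf Step 4: Estimate near a pole.}\\

We claim that, for every $p\in\Sigma$,
\begin{equation}\label{pole}
N\big({\bf 1}_{B(p,1)}/d(\cdot,p)\big)\le C.
\end{equation}
The ball meets at most $C$ pieces, so it suffices to consider one of them. Let $K=Mk$. The function $\rho$ is defined and $1$-Lipschitz on the ball. After absorbing a constant into $\tau$, we may assume that $\phi=\pm K(\rho-\rho(p))$ on the piece. With $s=1/\tau$, we must show that the integral of $e^{2\phi}$ over the part of the piece in the ball where $e^\phi d(\cdot,p)\le s$ is at most $Cs^2$.

The points where $|\phi|\le1$ lie in $B(p,es)$ and contribute at most $Cs^2$. At the other points $d(\cdot,p)\ge1/K$, hence $e^\phi\le Ks$. The points at level $\phi=x$ lie in $B(p,se^{-x})$, so they form a set of length at most $Cse^{-x}$. By the coarea formula, the remaining contribution is at most
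$$\frac CK\int_{-\infty}^{\log(Ks)}se^x\,dx=Cs^2 .$$

{\bf Step 5: Arbitrary measures.}\\

Let $p\in\Sigma$. If $p\in T$, let $S=v=\bar v$ be a point of $\V$ at distance less than $1$ from $p$, and let $\theta=0$. Otherwise $p$ lies at height $\theta L_Z$ in a cylinder with ends $v,\bar v$, and we let $S$ be the meridian through $p$. The solution of $-\Delta U_p=\delta_p-\sigma_{b_0}$ can be written
$$U_p=u'+u''+(1-\theta)u_v+\theta u_{\bar v},$$
where
$$-\Delta u'=\delta_p-\sigma_S,\qquad-\Delta u''=\sigma_S-(1-\theta)\sigma_v-\theta\sigma_{\bar v}.$$

By (\ref{pg}), $|du'|\le C/\min(1,d(\cdot,p))$. The support of $\sigma_S$ lies within distance $C$ of $p$. Hence $u'$ has oscillation at most $C$ on $\partial B(p,1)\cup(\mathrm{supp}\,\sigma_S\setminus B(p,1))$. By the maximum principle the same holds on $\Sigma\setminus B(p,1)$, and by (\ref{energy}) the energy of $u'$ there is at most $C$. With (\ref{pole}) this gives $N(|du'|)\le C$.

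If $p\in T$, then $u''$ is constant. Otherwise $\Delta u''$ is rotation invariant in the extended cylinder, with zero mass and zero first moment in $t$. So we may take for $u''$ a function of $t$ supported in $[-1,L_Z+1]$, and $|du''|\le C$. Its support meets at most $C$ pieces, and (\ref{piece}) gives $N(|du''|)\le C$.

With (\ref{finite}) we obtain $N(|dU_p|)\le C$ for all $p$. If $-\Delta u=\mu$, then $du=\int dU_p\,d\mu(p)$. Minkowski's inequality now yields (\ref{main2}) for the metric $e^{2\phi}\gamma$.

Finally, we run the heat flow of $\gamma$ from $\phi$ for a short time. This gives a smooth $\hat\phi$ with $|\hat\phi-\phi|\le1$ and $\|\Delta\hat\phi\|\le\|\Delta\phi\|$. Replacing $\phi$ by $\hat\phi$ changes $N$ by a factor at most $e^4$. The metric $\hat h=e^{2\hat\phi}\gamma$ thus satisfies (\ref{main2}), and (\ref{curv}) follows from (\ref{lap}) and lemma \ref{ref} c).\hfill$\blacksquare$\\

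\noindent{\it Proof of theorem \ref{t2} ii):}\\

For a fixed smooth metric $h$ we have $2\pi d_h(x,y)|d_xG_h|_h\to1$ uniformly as $d_h(x,y)\to0$. Hence $\Lambda(h)\ge1/4\pi$.

For the converse, fix $h$ and $\eta>0$. There is $r_0>0$ such that
\begin{equation}\label{near}
t^2\,\vol_h\{x\in B_h(y,r_0):|d_xG_h(x,y)|_h\ge t\}\le\frac1{4\pi}+\eta\qquad\hbox{for all }t,y.
\end{equation}
Let $X_m=\eta\sum_{j=1}^m\sin\theta_j$, where the $\theta_j$ are independent uniform angles, and let $\psi(x)=e^{2x}{\bf 1}_{x\le0}$. By the central limit theorem, $\sup_a\E\psi(X_m+a)\to0$ as $m\to\infty$. We fix $m$ such that
\begin{equation}\label{far}
\sup_{a\in\R}\E\psi(X_m+a)\ \sup_y\int_{\Sigma\setminus B_h(y,r_0)}|d_xG_h(x,y)|_h^2\,dv_h\le\eta .
\end{equation}
Let $f$ be a Morse function on $\Sigma$. For $R\to\infty$ we set
$$\phi_R=\eta\sum_{j=1}^m\sin(R^jf),\qquad h_R=e^{2\phi_R}h .$$

We use the following fact. Suppose that $F_R\to F$ in $C^2_{loc}$, that $dF\ne0$ almost everywhere, and that $\lambda_R\to\infty$. Then, for any constants $c_{j,R}$, finitely many angles $\lambda_RR^jF_R+c_{j,R}$, $j=0,1,\dots$, become independent and uniform on every relatively compact set of positive measure. By Weyl's criterion, this reduces to $\int\chi e^{i\kappa_RF_R}\to0$ for $|\kappa_R|\to\infty$ and $\chi\in C_c^\infty(\{dF\ne0\})$, which follows from one integration by parts.

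In particular the uniformly bounded functions $e^{2\phi_R}$ converge weakly to a constant. By elliptic estimates, $d_xG_{h_R}-d_xG_h$, which does not depend on $y$, tends to $0$ uniformly. Take any sequences $y_R$, $t_R$, and let
$$J_R=t_R^2\int_{\{|d_xG_{h_R}(x,y_R)|_h\ge t_Re^{\phi_R}\}}e^{2\phi_R}\,dv_h .$$
Along a subsequence, $y_R\to y$ and $t_R\to t\in[0,\infty]$. If $t=0$, then $J_R\to0$. If $0<t<\infty$, the above fact and upper semicontinuity give
$$\limsup J_R\le\E\Big[t^2e^{2X_m}\vol_h\{|d_xG_h(x,y)|_h\ge te^{X_m}\}\Big]\le\frac1{4\pi}+2\eta,$$
where we used (\ref{near}) in $B_h(y,r_0)$ and (\ref{far}) outside.

If $t=\infty$, we use normal coordinates at $y_R$ dilated by $t_R$. In these coordinates the domain of integration stays bounded, and $|d_xG_{h_R}|_h/t_R\to1/(2\pi|x|)$. Write
$$f=f(y_R)+\omega_RF_R,\qquad\omega_R=|df(y_R)|\,t_R^{-1}+t_R^{-2}.$$
Since $f$ is a Morse function, a subsequence of $F_R$ converges in $C^2_{loc}$ to a nonconstant polynomial. We may also assume that each $R^j\omega_R$ has a limit in $[0,\infty]$. At most one of these limits is finite and nonzero. We delete the corresponding term of $\phi_R$, which changes $\phi_R$ by at most $\eta$. The terms with limit $0$ converge, along a subsequence, to constants, and the above fact applies to the terms with limit $\infty$. So there is a bounded random variable $X$, independent of $x$, such that
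$$\limsup J_R\le e^{2\eta}\,\E\Big[e^{2X}\,\big|\{x\in\R^2:2\pi|x|\le e^{\eta-X}\}\big|\Big]=\frac{e^{4\eta}}{4\pi}.$$
Thus $\limsup\Lambda(h_R)\le\max(\frac1{4\pi}+2\eta,\frac{e^{4\eta}}{4\pi})$, and $\eta$ is arbitrary.\hfill$\blacksquare$\\

The metrics $h_R$ have very large total curvature. The next proposition shows that no bound independent of the conformal class is possible here.

\begin{prop}\label{gap}
There is an absolute constant $\eps_0>0$ with the following property. Let $h_l$ be conformal metrics on the tori $\C/(l\Z+2\pi i\Z)$, $l\to\infty$, with $\sup_l\int|K_{h_l}|\,dv_{h_l}<\infty$. Then $\liminf\Lambda(h_l)\ge\frac1{4\pi}+\eps_0$.
\end{prop}

\begin{proof}
Write $h_l=e^{2\phi_l}|d\zeta|^2$ with $\zeta=t+i\theta$. Let $\nu$ be the image of the normalized area of $h_l$ under $t$. For a pole at height $\tau$, the function $\overline G(t)=\int G_{h_l}\,d\theta$ solves $-\overline G''=\delta_\tau-\nu$ on $\R/l\Z$. Hence
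$$a(\tau):=\overline G'(\tau^-)=\int\Big\{\frac{t-\tau}l\Big\}\,d\nu(t),$$
where the braces denote the fractional part. By concavity, the mean of $a(1-a)$ over $\tau$ is at least $1/6$. So $a(1-a)\ge1/8$ for at least a third of the heights. Among these we can choose one for which the band $|t-\tau|\le\sqrt l$ has normalized area and total curvature $O(l^{-1/2})$. We translate the pole to $\zeta=0$.

By (\ref{pg}), the gradients of $\phi_l$ and of $2\pi G_{h_l}+\log|e^\zeta-1|$ are uniformly bounded in $L^1$ on unit bands. Their Laplacians tend to $0$ in $L^1_{loc}$. Along a subsequence and up to additive constants, both functions converge in $W^{1,1}_{loc}$ to harmonic functions with bounded gradient on the infinite cylinder. These limits are therefore $\kappa t$ and $at$, with $\kappa\in\R$ and $a(1-a)\ge1/8$. Set
$$z=\int_0^\zeta e^{\kappa\zeta'}d\zeta',\qquad\Phi=e^{\kappa\zeta}\Big(\frac{e^\zeta}{e^\zeta-1}-a\Big)^{-1}.$$
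By Fatou's lemma, for every $s>0$,
$$\liminf\Lambda(h_l)\ge\frac1{4\pi^2s^2}\int_{\{|\Phi|<s\}}|z'(\zeta)|^2\,dt\,d\theta .$$
The local inverse of $\Phi$ at $0$ is defined on the disc of radius $s=c/(1+|\kappa|)$. There we write $z=\Phi+c_2\Phi^2+c_3\Phi^3+\cdots$, and we obtain
$$\liminf\Lambda(h_l)\ge\frac1{4\pi}\big(1+2|c_2|^2s^2+3|c_3|^2s^4\big).$$
Now $\Phi=\zeta+O(\zeta^2)$ and
$$\frac z\Phi=\Big(1+\big(\tfrac12-a\big)\zeta+\tfrac1{12}\zeta^2+\cdots\Big)\Big(1-\tfrac\kappa2\zeta+\tfrac{\kappa^2}6\zeta^2+\cdots\Big).$$
So $c_2=\frac12-a-\frac\kappa2$, and $c_3=a(1-a)/3\ge1/24$ whenever $c_2=0$. The quantity $2|c_2|^2s^2+3|c_3|^2s^4$ is thus positive and continuous in $(\kappa,a)$, and it is bounded below by a positive constant as $|\kappa|\to\infty$. Its infimum is therefore positive.
\end{proof}

\section{Control of the conformal factor of immersions}

We conclude with a version of \cite[Theorem 3.1]{LR} in which the dependence on the genus is explicit, together with its chart-free counterpart.

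\begin{thm}\label{app}
Let $\Phi:\Sigma\to\R^m$ be a smooth conformal immersion of a closed Riemann surface of genus $g$, and let $E(\Phi)=\int_\Sigma|\vec{\mathbb I}|^2\,dv$. Write the induced metric as $e^{2v_i}|dz|^2$ in the charts of theorem \ref{t1}, and as $e^{2u}\hat h$ on $\Sigma$. Then
$$\|\nabla v_i\|_{L^{2,\infty}(V_i)}\le C\,E(\Phi),\qquad\|du\|_{L^{2,\infty}(\Sigma,\hat h)}\le C\log^3(g+2)\,E(\Phi).$$
\end{thm}

\begin{proof}
The Gauss equation gives $\int|K_\Phi|\,dv\le E(\Phi)/2$. By the Gauss--Bonnet formula $E(\Phi)\ge8\pi(g-1)$, and by the Willmore inequality $E(\Phi)\ge2\int|\vec H|^2dv\ge8\pi$. Hence $g+1\le CE(\Phi)$. The second estimate follows from theorem \ref{t2} i) and the Liouville equation
$$-\Delta u=K_\Phi\,dv-K_{\hat h}\,dv_{\hat h}.$$

For the first, write the induced metric as $e^{2u'}\gamma$. The Liouville equation and lemma \ref{ref} c) give $\|\Delta u'\|\le CE(\Phi)$, so theorem \ref{t1} bounds $\nabla u'$. The difference $v_i-u'$ is the conformal factor of $\gamma$ in the chart. In a cylinder its gradient has norm $1/|z|$. In a disc it is bounded with bounded Laplacian, so its gradient is at most $C$ on $D(1,\frac14)$. In both cases this gradient is bounded by $C$ in $L^{2,\infty}(V_i)$.
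\end{proof}

\end{document}
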